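\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\xc}{xc}
\DeclareMathOperator{\PM}{PM}
\newcommand{\xcs}{\xc_{\mathrm{sym}}}
\newcommand{\xcp}{\xc_{\mathrm{psd}}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Sym}{\mathfrak{S}}

\begin{document}

\title{How Much Symmetry Can Matter for Polytopes of Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yannakakis expected that giving up symmetry cannot shrink an extended formulation by much. Kaibel, Pashkovich, and Theis refuted this by a gap of $n^{O(1)}$ versus $n^{\Omega(\log n)}$ for the matchings and for the cycles with $\lfloor\log n\rfloor$ edges in $K_n$. We show that no graph, put in place of the matching or the cycle, gives more than a quasi-polynomial gap. Let $H$ be any graph on $n$ nodes, and let $k$ be the smaller of the vertex cover numbers of $H$ and of its complement. The convex hull of the copies of $H$ in $K_n$ has a symmetric extended formulation of size $n^{k+2}$, and all of its extended formulations, symmetric or not, have size $2^{k^{\Omega(1)}}$.

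For bounded degrees we obtain a sharp result that covers arbitrary isomorphism-closed families. If such a family has a member with $m$ edges, then a face of its polytope projects onto a perfect matching polytope on $\Omega(m)$ nodes. Consequently, a formulation of size $r$ can be replaced by a symmetric one of size $r^{O(\log n)}$, and the examples of Kaibel, Pashkovich, and Theis are extremal.
\end{abstract}

\maketitle

\section{Introduction}

Many problems of combinatorial optimization ask for a cheapest subgraph of a prescribed shape in the complete graph $K_n=([n],E_n)$. Let us call a non-empty set $\cG$ of graphs on $[n]$ a \emph{property} if it is closed under the group $\Sym(n)$ of node permutations. Its polytope is
\[
 P(\cG)=\conv\{\chi(G):G\in\cG\}\subseteq\RR^{E_n},
\]
where $\chi(G)$ is the characteristic vector of the edge set of $G$. If $\cG$ consists of the copies $\pi.H$, $\pi\in\Sym(n)$, of one graph $H$ on $[n]$, we write $P(H)$. Isolated nodes are allowed. The polytopes $P(H)$ include the perfect matching polytope, the traveling salesman polytope, and the polytopes of matchings, cycles, cliques, or cuts with shores of given cardinalities. They also arise in the theory of convex graph invariants~\cite{CPW}.

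An \emph{extended formulation} describes a polytope as a projection of the solution set of a linear system. As an example, let $H$ be a star with $\ell$ edges. Take a variable $y_p$ for each possible center $p$ and a variable $z_{p,q}$ for each possible leaf $q\ne p$. The system
\[
 \sum_p y_p=1,\qquad 0\le z_{p,q}\le y_p,\qquad \sum_q z_{p,q}=\ell\, y_p
\]
projects onto $P(H)$ via $x_{\{p,q\}}=z_{p,q}+z_{q,p}$. It has $O(n^2)$ inequalities, and it is \emph{symmetric}: renaming the nodes only permutes variables and constraints. The formulation is small because one node covers all edges of $H$. We will see that a small vertex cover, of $H$ or of its complement, is the only possible reason for $P(H)$ to have a small formulation.

Yannakakis~\cite{Yan} proved exponential lower bounds for symmetric formulations of the perfect matching and traveling salesman polytopes, and he expected asymmetry to be of little help. For these two polytopes, exponential bounds without any symmetry assumption are now known through the work of Fiorini, Massar, Pokutta, Tiwary, and de Wolf~\cite{FMPTW} and of Rothvo\ss~\cite{Rot}. A recent preprint~\cite{OAI} extends the bound for matchings to semidefinite formulations. For the approximation of constraint satisfaction problems, general linear programs can be compared with the symmetric Sherali--Adams hierarchy~\cite{CLRS,KMR}.

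On the other hand, Kaibel, Pashkovich, and Theis~\cite{KPT} showed that asymmetry can help. If $H$ is a matching or a cycle with $\lfloor\log n\rfloor$ edges, then $P(H)$ has a formulation of polynomial size, whereas symmetric ones need size $n^{\Omega(\log n)}$. This leads to two questions. For which graphs $H$ does $P(H)$ have small formulations? And how large can the advantage of asymmetry become?

We answer both questions up to a polynomial in the exponent. Write $\xc$ and $\xcs$ for the least size of an extended formulation and of a symmetric one. Let $\tau(H)$ be the vertex cover number of $H$, and put
\[
 k(H)=\min\{\tau(H),\tau(\overline H)\}.
\]
Our main result (Theorems~\ref{thm:upper} and~\ref{thm:main}) is that, with an absolute constant $c>0$, \emph{every} graph $H$ on $n\ge5$ nodes with $k(H)\ge1$ satisfies
\begin{equation}\label{eq:main}
 2^{c\,k(H)^{1/45}}\ \le\ \xc(P(H))\ \le\ \xcs(P(H))\ \le\ n^{k(H)+2}.
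\end{equation}
It follows that $\xcs(P(H))$ is bounded by a fixed quasi-polynomial function of $\xc(P(H))$ (Corollary~\ref{cor:main}). Thus Yannakakis' expectation is correct for all these polytopes if one allows a quasi-polynomial loss, and by~\cite{KPT} one has to allow it.

For graphs of bounded degree we determine the largest possible loss, and we do so for all properties. If the graphs in $\cG$ have bounded degree and the largest of them has $m$ edges, then
\[
 \xc(P(\cG))\ge 2^{\Omega(m)}\qquad\text{and}\qquad \xcs(P(\cG))\le \xc(P(\cG))^{O(\log n)}
\]
(Theorem~\ref{thm:bounded} and Corollary~\ref{cor:bounded}). Both bounds are attained by the examples of~\cite{KPT}.

For sparse graphs, the proofs locate a perfect matching polytope in $P(\cG)$ and then use Rothvo\ss' theorem as a black box. The difficulty is that a face meant to contain certain copies of an unknown graph may contain many unintended copies as well. We exclude these by first fixing a lexicographically maximal packing of small trees. For the remaining graphs we use a random objective function, together with the idea of Chan, Lee, Raghavendra, and Steurer~\cite{CLRS} to split the factors of a slack matrix into negligible ones and ones with small Fourier coefficients. The vertex cover number is also known to govern the complexity of counting subgraphs~\cite{CM}, although that result is not used here.

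Section~\ref{sec:prelim} contains definitions and the results we quote. The symmetric formulation is given in Section~\ref{sec:upper}. Sections~\ref{sec:bounded}, \ref{sec:sparse}, and~\ref{sec:all} prove the lower bounds for graphs of bounded degree, for sparse graphs, and for all graphs. Section~\ref{sec:concl} discusses what remains open.

\section{Extensions, Minors, and Symmetry}\label{sec:prelim}

All graphs are simple, logarithms are to base two, and the constants hidden in $O(\cdot)$ are absolute unless stated otherwise. We write $H[X]$ for the subgraph induced by $X$ and $e(X)$ for its number of edges. Properties and their polytopes are defined on any finite node set in the same way as on $[n]$.

\begin{definition}
An \emph{extension} of a polytope $P$ is a polyhedron $Q$ with an affine map $p$ such that $p(Q)=P$. Its \emph{size} is the number of facets of $Q$, and $\xc(P)$ is the least size of an extension. Similarly, $\xcp(P)$ is the least $r$ such that $P$ is an affine image of an affine section of the cone of positive semidefinite $r\times r$ matrices.
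\end{definition}

\begin{definition}
An extension of $P(\cG)$ is \emph{symmetric} if for each $\pi\in\Sym(n)$ there is a coordinate permutation $\varkappa$ with $\varkappa.Q=Q$ and $p(\varkappa.y)=\pi.p(y)$ for all $y\in Q$. The least size of a symmetric extension is $\xcs(P(\cG))$.
\end{definition}

By~\cite{KPT}, allowing arbitrary isometries $\varkappa$ does not change this number.

\begin{definition}
A polytope $R$ is a \emph{minor} of a polytope $P$ if it is an affine image of a face of $P$.
\end{definition}

Preimages of faces are faces. Hence a minor of a minor is a minor, and neither $\xc$ nor $\xcp$ increases when we pass to a minor.

We need the following form of Yannakakis' factorization theorem.

\begin{theorem}[\cite{Yan}]\label{thm:fact}
Let $P$ be a polytope of positive dimension with $\xc(P)=r$. There are nonnegative functions $b_1,\dots,b_r$ on the vertex set of $P$ such that every affine function that is nonnegative on $P$ agrees on the vertices with a nonnegative combination of $b_1,\dots,b_r$.
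\end{theorem}

\begin{lemma}\label{lem:dim}
If $H$ has $n\ge5$ nodes and $k(H)\ge1$, then $\xc(P(H))\ge n$.
\end{lemma}

\begin{proof}
Since $H$ is neither empty nor complete, the linear space parallel to $P(H)$ is a non-zero $\Sym(n)$-invariant subspace of $\{x:\sum_f x_f=0\}$. This hyperplane is the sum of two irreducible representations, of dimensions $n-1$ and $n(n-3)/2\ge n-1$. So $\dim P(H)\ge n-1$. The affine functions that are nonnegative on $P(H)$ therefore span a space of dimension at least $n$ on the vertices, and Theorem~\ref{thm:fact} gives the claim.
\end{proof}

For even $t\ge2$, let $\PM(t)$ be the perfect matching polytope of $K_t$.

\begin{theorem}[Rothvo\ss~\cite{Rot} for $\xc$; OpenAI~\cite{OAI} for $\xcp$]\label{thm:matching}
There is a constant $\gamma$ such that $t\le\gamma\log r$ whenever $r\ge2$ and $\xc(\PM(t))\le r$. The same holds for $\xcp$.
\end{theorem}

Only our statements about $\xcp$ depend on the preprint~\cite{OAI}.

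Finally, we use two standard inequalities for a uniformly random $z\in\{-1,1\}^m$. Hoeffding's inequality~\cite{Hoe} says that, for $\alpha\in\RR^m\setminus\{0\}$ and $\lambda>0$,
\begin{equation}\label{eq:hoeff}
 \Pr[\langle\alpha,z\rangle>\lambda]\le\exp\bigl(-\lambda^2/(2\|\alpha\|^2)\bigr).
\end{equation}
Bonami's inequality \cite[Thm.~9.21]{OD} says that, for every polynomial $g$ of degree at most two and every $p\ge2$,
\begin{equation}\label{eq:bonami}
 (\EE|g(z)|^p)^{1/p}\le(p-1)(\EE\, g(z)^2)^{1/2}.
\end{equation}

\section{A Symmetric Extension for $P(H)$}\label{sec:upper}

The formulation for stars generalizes by the usual disjunctive construction~\cite{Bal}.

\begin{theorem}\label{thm:upper}
Every graph $H$ on $n$ nodes satisfies $\xcs(P(H))\le n^{k(H)+2}$.
\end{theorem}

\begin{proof}
The map $x\mapsto\mathbf 1-x$ takes $P(H)$ to $P(\overline H)$ and commutes with $\Sym(n)$. So we may assume that $H$ has a vertex cover $C$ with $|C|=k(H)<n$.

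For each injection $\varphi:C\to[n]$, introduce a variable $y_\varphi$ and variables $z_{\varphi,v,p}\ge0$ for $v\notin C$ and $p\notin\varphi(C)$. Impose the equations
\[
 \sum_\varphi y_\varphi=1,\qquad \sum_p z_{\varphi,v,p}=y_\varphi,\qquad \sum_v z_{\varphi,v,p}=y_\varphi .
\]
There are at most $n^{|C|+2}$ inequalities. Denoting unit vectors by $\mathbf e_f$, project by
\[
 x=\sum_\varphi\Bigl(y_\varphi\sum_{uw\in H[C]}\mathbf e_{\{\varphi(u),\varphi(w)\}}
 +\sum_{v,p}z_{\varphi,v,p}\sum_{u:\,uv\in H}\mathbf e_{\{\varphi(u),p\}}\Bigr).
\]
By Birkhoff's theorem on doubly stochastic matrices, every feasible point is a convex combination of feasible $0/1$-points. These correspond to the permutations $\sigma\in\Sym(n)$ and project to $\chi(\sigma.H)$. For $\pi\in\Sym(n)$, the required coordinate permutation replaces $\varphi$ by $\pi\circ\varphi$ and $p$ by $\pi(p)$.
\end{proof}

\section{Bounds on Extensions for Graphs of Bounded Degree}\label{sec:bounded}

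The result of this section holds for all properties, however many isomorphism types they contain.

\begin{theorem}\label{thm:bounded}
Let $\cG$ be a property whose members have maximum degree at most $d$, where $d\ge1$, and let $m$ be the largest number of edges of a member. Then $\PM(t)$ is a minor of $P(\cG)$ for every even $t$ with $2\le t\le m/(12d^6)$.
\end{theorem}

\begin{corollary}\label{cor:bounded}
In this situation, suppose that $\xc(P(\cG))\le r$ or $\xcp(P(\cG))\le r$, where $r\ge2$. Then
\[
 m=O(d^6\log r)\qquad\text{and}\qquad \xcs(P(\cG))\le r^{O(d^6\log n)}.
\]
\end{corollary}

\begin{proof}
Theorems~\ref{thm:matching} and~\ref{thm:bounded} give $m\le12d^6(\gamma\log r+2)$. The simplex with one coordinate for each member of $\cG$ is a symmetric extension of size at most $|\cG|\le n^{2m}$.
\end{proof}

For fixed $d$, neither bound can be improved. If $H$ is a matching with $m=\lfloor\log n\rfloor$ edges, then by~\cite{KPT} we may take $r=n^{O(1)}$, while $\xcs(P(H))=n^{\Omega(\log n)}$. The corollary also explains the logarithmic cardinalities in~\cite{KPT}: no property of graphs of bounded degree has formulations of polynomial size unless all its members have $O(\log n)$ edges.

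The proof of Theorem~\ref{thm:bounded} takes up the remainder of the section. We say that a graph \emph{occurs} in a property if it is isomorphic to an induced subgraph of a member. By $N\cdot T$ we mean the disjoint union of $N$ copies of $T$.

\begin{lemma}\label{lem:frame}
Let $B_1\subseteq B$ be graphs on a node set $Y$. Let $\cA$ be the set of graphs $A$ on $Y$ that satisfy $B_1\subseteq A\subseteq B$ and occur in the property $\cG$. If $\cA\neq\varnothing$, then $\conv\{\chi(A):A\in\cA\}$ is a minor of $P(\cG)$.
\end{lemma}

\begin{proof}
Since $\cA\ne\varnothing$, we can identify $Y$ with a subset of the nodes of $\cG$. Take the face defined by $x_f=1$ for $f\in B_1$ and $x_f=0$ for the pairs $f\subseteq Y$ outside $B$. Project it onto the pairs in $Y$. As $\cG$ is closed under permutations, the images of its vertices are exactly the vectors $\chi(A)$ with $A\in\cA$.
\end{proof}

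The next lemma produces a minor in which one graph of a given list is abundant while all earlier ones are absent.

\begin{lemma}\label{lem:packing}
Let $T_1,\dots,T_q$ be graphs with at most $s$ nodes each, where $T_q=K_2$. Let $\cG$ be a property whose members all have vertex cover number at least $\tau$. There are integers $n_1,\dots,n_q\ge0$ with
\[
 s\,(n_1+\dots+n_q)\ge\tau
\]
and, for each $j$ with $n_j>0$, a property $\cG_j$ such that:
\begin{enumerate}
\item $P(\cG_j)$ is a minor of $P(\cG)$, and every member of $\cG_j$ occurs in $\cG$;
\item none of $T_1,\dots,T_{j-1}$ occurs in $\cG_j$;
\item some member of $\cG_j$ has $n_j$ node-disjoint induced copies of $T_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
A \emph{packing of type} $(n_1,\dots,n_q)$ in a graph consists of $n_i$ induced copies of $T_i$ for each $i$, all of them node-disjoint. Edges between different copies are allowed. Among all packings in all members of $\cG$, choose one of lexicographically largest type $(n_1,\dots,n_q)$, say in $G_0$. Its nodes cover all edges of $G_0$, since otherwise $n_q$ could be increased. This proves the inequality.

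Fix $j$ with $n_j>0$. Let $W$ be the set of nodes in the chosen copies of $T_1,\dots,T_{j-1}$, and let $U$ be the set of all other nodes. The graphs $G\in\cG$ with $G[W]=G_0[W]$ form the vertex set of a face of $P(\cG)$. Let $\cG_j$ consist of their induced subgraphs $G[U]$. This set is closed under permutations of $U$ and satisfies (1). The graph $G_0[U]$ shows (3).

Suppose that some $G[U]$ has an induced copy of $T_i$ with $i<j$. Together with the copies in $W$, it forms a packing in $G$ whose type begins with $(n_1,\dots,n_{i-1},n_i+1)$. This contradicts our choice and proves (2).
\end{proof}

We apply the lemma to two kinds of trees. Let $C(a,b)$ be an edge with $a$ pendant nodes attached to one end and $b$ pendant nodes attached to the other. Let $C(b,b,b)$ be a path on three nodes with $b$ pendant nodes attached to each of them. Thus $C(0,0)=K_2$, and both $C(b,b)$ and $C(b+1,b)$ are induced subgraphs of $C(b,b,b)$.

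\begin{lemma}\label{lem:gadget1}
Let $t\ge2$ be even and $a\ge b\ge0$. Suppose that $2t\cdot C(a,b)$ occurs in the property $\cG$, and that one of the following holds:
\begin{enumerate}
\item $a=b$, and $C(b,b,b)$ does not occur in $\cG$;
\item $a>b$, and neither $C(a+1,b)$ nor $C(a,b+1)$ occurs in $\cG$.
\end{enumerate}
Then $\PM(t)$ is a minor of $P(\cG)$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the graph with nodes $v^+,v^0,v^-$ for $v\in[t]$ and with edges
\[
 v^+v^0,\qquad v^0v^-,\qquad v^+w^-\quad(v\ne w).
\]
It has no triangle. A perfect matching of $\Gamma$ matches each $v^0$ to one of $v^+,v^-$, and it covers the other of these two nodes by an edge of the third kind. Hence
\[
 y_{\{v,w\}}=x_{v^+w^-}+x_{w^+v^-}
\]
maps perfect matchings of $\Gamma$ to perfect matchings of $K_t$. Every perfect matching of $K_t$ arises in this way, as one sees by orienting its edges. It therefore suffices to obtain the perfect matching polytope of $\Gamma$ as a minor.

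Build a graph $B$ from $\Gamma$ by attaching $a$ pendant nodes to each $v^+$ and to each $v^0$, and $b$ pendant nodes to each $v^-$. At each $v^0$, declare $a-b$ of the pendant edges \emph{optional}. Let $B_1$ consist of all other pendant edges, and define $\cA$ as in Lemma~\ref{lem:frame}.

For a perfect matching $M$ of $\Gamma$, let $A_M$ consist of $M$, of $B_1$, and of the optional edges at those $v^0$ that are matched to $v^-$. This graph is the disjoint union of $3t/2$ copies of $C(a,b)$ and of $(a-b)t/2$ isolated nodes. The isolated nodes can be found among the pendant nodes of $t/2$ further copies. So $A_M$ is an induced subgraph of $2t\cdot C(a,b)$, and $A_M\in\cA$.

It remains to find a face of $\conv\{\chi(A):A\in\cA\}$ that contains all $A_M$ and on which $A\cap\Gamma$ is always a matching. The subface on which $A\cap\Gamma$ has $3t/2$ edges then projects onto the perfect matching polytope of $\Gamma$.

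In case (1) the whole polytope will do. Indeed, two edges of $A\cap\Gamma$ with a common node would, with their pendant nodes, induce $C(b,b,b)$.

In case (2) we use the following observation. Let $A\in\cA$, and let $pq\in A\cap\Gamma$ be an edge such that $A$ contains $a$ pendant edges at $p$. These edges, the edge $pq$, and the $b$ edges of $B_1$ at $q$ form a copy of $C(a,b)$. Then
\begin{equation}\label{eq:star}
 A\text{ has no further edge at }p\text{ or at }q.
\end{equation}
Here we take $p=v^+$ whenever the edge has an end $v^+$. To see \eqref{eq:star}, note that $B$ has no triangle, so a further edge would give an induced $C(a+1,b)$ or $C(a,b+1)$.

By \eqref{eq:star}, the inequality $x_{v^+v^0}+x_f\le1$ is valid for every optional edge $f$ at $v^0$. Consider the face on which all these inequalities are tight. It contains every $A_M$. Let $A$ be one of its vertices. Statement \eqref{eq:star} applies to each edge of $A\cap\Gamma$ that has an end $v^+$. If $v^0v^-\in A$, then it follows that $v^+v^0\notin A$. So all optional edges at $v^0$ are present, and \eqref{eq:star} applies to $v^0v^-$ with $p=v^0$. Thus $A\cap\Gamma$ is a matching.
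\end{proof}

\begin{proposition}\label{prop:bounded}
Let $\cG$ be a property whose members have maximum degree at most $d$ and vertex cover number at least $\tau$. Then $\PM(t)$ is a minor of $P(\cG)$ for every even $t$ with $2\le t\le\tau/(12d^5)$.
\end{proposition}

\begin{proof}
List the trees $C(a,b)$ with $d-1\ge a\ge b\ge0$ in order of non-increasing $a+b$. There are at most $d^2$ of them, each has at most $2d$ nodes, and the last is $K_2$. Lemma~\ref{lem:packing} yields an index $j$ with $n_j\ge\tau/(2d^3)$. Let $T_j=C(a,b)$.

Each of the $n_j$ disjoint copies of $T_j$ is joined by edges to at most $2d^2$ others. We can therefore greedily choose at least $n_j/(3d^2)\ge2t$ copies with no edges between them. So $2t\cdot C(a,b)$ occurs in $\cG_j$.

Each of $C(a+1,b)$ and $C(a,b+1)$ is isomorphic to an earlier tree of the list or has a node of degree $d+1$. Hence neither occurs in $\cG_j$. If $a=b$, this excludes $C(b,b,b)$ as well. Now apply Lemma~\ref{lem:gadget1} to $\cG_j$.
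\end{proof}

To prove Theorem~\ref{thm:bounded}, observe that the members of $\cG$ with exactly $m$ edges form a property whose polytope is a face of $P(\cG)$. All of them have vertex cover number at least $m/d$, so Proposition~\ref{prop:bounded} applies. \qed

\section{Bounds on Extensions for Sparse Graphs}\label{sec:sparse}

Theorem~\ref{thm:bounded} fails without a bound on the degrees, even for properties that consist of trees, since the spanning tree polytope has a formulation of size $O(n^3)$ (see~\cite{KPT}). For the copies of a single graph, however, sparsity is enough.

\begin{theorem}\label{thm:sparse}
Let $d\ge1$ be an integer, and let $H$ be a graph with $e(X)\le d|X|/4$ for every node set $X$. If $L\ge1$ and $\xc(P(H))\le2^L$, then
\[
 \tau(H)=O(d^{11}L+d^4L^2).
\]
The same holds for $\xcp$.
\end{theorem}

For example, every forest and every planar graph $H$ satisfies $\xc(P(H))\ge2^{\Omega(\sqrt{\tau(H)})}$ as $\tau(H)\to\infty$. The proof needs two more lemmas.

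\begin{lemma}\label{lem:threshold}
Let $X$ be the set of nodes of a graph $H$ whose degree exceeds some threshold, or the complement of this set. If $X\neq\varnothing$, then $P(H[X])$ is a minor of $P(H)$.
\end{lemma}

\begin{proof}
Let $Z$ be the set of nodes whose degree in $H$ exceeds the threshold. The sum of the degrees of the nodes of $Z$ in a graph $G$ is a linear function of $\chi(G)$. Among the graphs $\pi.H$, it is maximized exactly when $\pi(Z)=Z$. Project the resulting face onto the pairs in $X$.
\end{proof}

\begin{lemma}\label{lem:gadget2}
Let $t\ge2$ be even and $b\ge0$. If $(t^2/2)\cdot C(b,b,b)$ occurs in the property $\cG$ and $C(b+1,b+1)$ does not, then $\PM(t)$ is a minor of $P(\cG)$.
\end{lemma}

\begin{proof}
Let $\Gamma$ have the nodes $v\in[t]$ and, for each edge $f=\{v,w\}$ of $K_t$, three further nodes $f^1,f^2,f^3$ together with the edges
\[
 vf^1,\qquad wf^1,\qquad f^1f^2,\qquad f^2f^3.
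\]
Build $B$ by attaching $b$ new pendant nodes to each node of $\Gamma$. Let $B_1$ consist of the new edges and of all edges $f^2f^3$. Define $\cA$ as in Lemma~\ref{lem:frame}.

The graph $\Gamma$ has no cycle of length three or four. So if $A\cap\Gamma$ contained a path on four nodes for some $A\in\cA$, then this path and the pendant nodes of its two inner nodes would induce $C(b+1,b+1)$. Hence there is no such path.

In particular, $x_{vf^1}+x_{f^1f^2}\le1$ is valid whenever $v\in f$. On the face where all these inequalities are tight, put
\[
 y_f=x_{vf^1}=x_{wf^1}=1-x_{f^1f^2}\qquad\text{for }f=\{v,w\}.
\]
If $y_f=y_g=1$ for distinct edges $f=\{v,w\}$ and $g\ni v$, then $w,f^1,v,g^1$ is a path. Thus, at every vertex of the face, $y$ is the characteristic vector of a matching of $K_t$.

Conversely, let $y$ be the characteristic vector of a perfect matching, and consider the graph that it determines through the displayed equations. Each $f$ with $y_f=0$ contributes one component $C(b,b,b)$. Each $f$ with $y_f=1$ contributes one component $C(b,b,b)$ and one component $C(b,b)$. There are $\binom t2+t/2=t^2/2$ components in all, so this graph belongs to $\cA$. Therefore the subface defined by $\sum_fy_f=t/2$ projects onto $\PM(t)$.
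\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
Write $\tau=\tau(H)$. Apply Lemma~\ref{lem:packing} to the copies of $H$ and to the list
\[
 C(d,d),\quad C(d-1,d-1,d-1),\ C(d-1,d-1),\quad\dots,\quad C(0,0,0),\ C(0,0).
\]
It consists of $2d+1$ trees with at most $4d$ nodes each. Hence
\begin{equation}\label{eq:sum}
 \tau\le4d\,(n_1+\dots+n_{2d+1}).
\end{equation}

First let $j\ge2$ and $n_j>0$. The $n_j$ disjoint copies of $T_j$ have at most $4dn_j$ nodes in total, so they span at most $d^2n_j$ edges. By Tur\'an's theorem, there are at least $n_j/(2d^2+1)\ge n_j/(3d^2)$ copies with no edges between them. Moreover, $T_{j-1}$ does not occur in $\cG_j$. We can thus apply Lemma~\ref{lem:gadget1}(1) if $T_j=C(b,b)$, and Lemma~\ref{lem:gadget2} if $T_j=C(b,b,b)$. In both cases $\PM(t)$ is a minor of $P(H)$ for all even $t\ge2$ with $t^2\le n_j/(3d^2)$. Theorem~\ref{thm:matching} gives
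\begin{equation}\label{eq:nj}
 n_j=O(d^2L^2)\qquad\text{for }j\ge2.
\end{equation}

To bound $n_1$, let $X$ be the set of nodes of degree greater than $d$. The central edges of disjoint copies of $C(d,d)$ form a matching in $H[X]$, so $n_1\le\tau(H[X])$. Let $C$ be a minimum vertex cover of $H$. Every node of $X\setminus C$ has all its neighbors in $C$, and therefore
\[
 d\,|X\setminus C|\le e(X\cup C)\le\tfrac d4\,(|X\setminus C|+\tau).
\]
This implies $|X|\le2\tau$.

Let $X'\subseteq X$ be the set of nodes whose degree in $H[X]$ is at most $8d^2$. Then
\[
 |X\setminus X'|\le\frac{2e(X)}{8d^2}\le\frac{\tau}{8d}.
\]
If $X'\ne\varnothing$, then two applications of Lemma~\ref{lem:threshold} show that $P(H[X'])$ is a minor of $P(H)$. The graph $H[X']$ has maximum degree at most $8d^2$, so Proposition~\ref{prop:bounded} and Theorem~\ref{thm:matching} give $\tau(H[X'])=O(d^{10}L)$. In any case we obtain
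\[
 n_1\le|X\setminus X'|+\tau(H[X'])\le\frac{\tau}{8d}+O(d^{10}L).
\]
Substituting this and \eqref{eq:nj} into \eqref{eq:sum} yields $\tau\le\tau/2+O(d^{11}L+d^4L^2)$.
\end{proof}

\section{Bounds on Extensions for Arbitrary Graphs}\label{sec:all}

We now remove all assumptions on the structure of $H$.

\begin{theorem}\label{thm:main}
There is a constant $c>0$ such that every graph $H$ on $n\ge5$ nodes with $k(H)\ge1$ satisfies
\[
 \xc(P(H))\ge2^{c\,k(H)^{1/45}}.
\]
\end{theorem}

\begin{corollary}\label{cor:main}
If such a polytope $P(H)$ has an extension of size $r$, then it has a symmetric extension of size $2^{O((\log r)^{46})}$. For graphs $H_n$ on $n$ nodes, the following are equivalent:
\begin{enumerate}
\item $P(H_n)$ has extensions of size $2^{(\log n)^{O(1)}}$;
\item $P(H_n)$ has symmetric extensions of size $2^{(\log n)^{O(1)}}$;
\item $k(H_n)\le(\log n)^{O(1)}$.
\end{enumerate}
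\end{corollary}

\begin{proof}
Theorem~\ref{thm:main} gives $k(H)=O((\log r)^{45})$, and Lemma~\ref{lem:dim} gives $n\le r$. All claims now follow from Theorem~\ref{thm:upper}.
\end{proof}

To prove Theorem~\ref{thm:main}, we show that a small extension forces $H$ or its complement to be sparse. Call a quadruple $(u,v,u',v')$ of distinct nodes \emph{unbalanced} if
\[
 x_{uu'}-x_{uv'}-x_{vu'}+x_{vv'}\ne0\qquad\text{for }x=\chi(H).
\]
A \emph{pairing} is a sequence of pairs $(u_1,v_1),\dots,(u_m,v_m)$ formed from $2m$ distinct nodes. Its \emph{interactions} are the index pairs $i<j$ for which $(u_i,v_i,u_j,v_j)$ is unbalanced.

\begin{lemma}\label{lem:dense}
Let $H$ be as in Theorem~\ref{thm:main}, and let $L=\log\xc(P(H))$. Then every pairing with $m$ pairs has at most $18432\,L^4m$ interactions.
\end{lemma}

\begin{proof}
Put $r=2^L$, so that $r\ge n\ge5$ by Lemma~\ref{lem:dim}. Let $I$ be the set of interactions, which we may assume to be non-empty. For $ij\in I$, let $\psi_{ij}$ be the linear form
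\[
 x_{u_iu_j}-x_{u_iv_j}-x_{v_iu_j}+x_{v_iv_j}
\]
divided by its value at $\chi(H)$. That value is a non-zero integer, so $|\psi_{ij}|\le2$ on $P(H)$.

For $z\in\{-1,1\}^m$, let $H_z$ arise from $H$ by exchanging $u_i$ and $v_i$ whenever $z_i=-1$. Then
\begin{equation}\label{eq:psi}
 \psi_{ij}(\chi(H_z))=z_iz_j.
\end{equation}
All expectations below refer to a uniformly random $z$.

Restrict the functions $b_1,\dots,b_r$ of Theorem~\ref{thm:fact} to the vertices $\chi(H_z)$ and regard them as functions of $z$. Discard those that vanish identically, and scale each of the others to have maximum one. Call an index $h$ \emph{heavy} if $\beta_h=\EE\, b_h$ is at least $r^{-3}$, and \emph{light} otherwise.

For heavy $h$, define $\mu^h\in\RR^I$ by $\mu^h_{ij}=\EE[b_h(z)z_iz_j]/\beta_h$. We claim that
\begin{equation}\label{eq:level}
 \|\mu^h\|\le6L.
\end{equation}
This is a form of the level-two inequality (see \cite[Sect.~9.5]{OD}). To verify it, let $g_h(z)=\sum_{ij\in I}\mu^h_{ij}z_iz_j$ and $p=3L$. H\"older's inequality, the bounds $0\le b_h\le1$, and \eqref{eq:bonami} give
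\[
 \|\mu^h\|^2=\frac{\EE[b_hg_h]}{\beta_h}\le\beta_h^{-1/p}\,(\EE|g_h|^p)^{1/p}\le2\cdot3L\cdot\|\mu^h\|.
\]

Next we choose an objective function. Put
\[
 \theta=\sqrt{32\,m|I|L}\qquad\text{and}\qquad\lambda=12L^{3/2},
\]
and let $s\in\{-1,1\}^I$ be uniformly random. The vector $(\psi_{ij}(\chi(\pi.H)))_{ij\in I}$ depends only on which nodes $\pi$ sends to the $2m$ nodes of the pairing. So it takes at most $n^{2m}$ values, each of squared norm at most $4|I|$. By \eqref{eq:hoeff}, the statement
\begin{equation}\label{eq:valid}
 \sum_{ij\in I}s_{ij}\psi_{ij}(x)\le\theta\qquad\text{for all }x\in P(H)
\end{equation}
fails with probability at most $n^{2m}e^{-4mL}\le1/25$. By \eqref{eq:hoeff} and \eqref{eq:level}, the statement
\begin{equation}\label{eq:heavy}
 \langle s,\mu^h\rangle\ge-\lambda\qquad\text{for all heavy }h
\end{equation}
fails with probability at most $re^{-2L}\le1/5$. Fix an $s$ for which both statements hold.

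Let $g(z)=\sum_{ij\in I}s_{ij}z_iz_j$. Then $\EE\, g=0$, $\EE\, g^2=|I|$, and $|g|\le|I|$. By \eqref{eq:psi}, \eqref{eq:valid}, and Theorem~\ref{thm:fact}, there are numbers $a_h\ge0$ with
\[
 \theta-g(z)=\sum_h a_hb_h(z)\qquad\text{for all }z.
\]
Evaluating at a point where $b_h=1$ shows that $a_h\le\theta+|I|$.

Multiply this identity by $\lambda+g(z)$ and take expectations. The left-hand side becomes $\lambda\theta-|I|$. A heavy index contributes $a_h\beta_h(\lambda+\langle s,\mu^h\rangle)$, which is nonnegative by \eqref{eq:heavy}. A light index contributes at least $-(\theta+|I|)\,|I|\,r^{-3}$. There are at most $r$ indices, and $|I|\le n^2/8\le r^2/8$. Hence
\[
 \lambda\theta-|I|\ge-\tfrac18(\theta+|I|).
\]
This implies $|I|\le2\lambda\theta$. Squaring gives $|I|\le4\cdot144\cdot32\,L^4m$, as claimed.
\end{proof}

\begin{lemma}\label{lem:structure}
Let $D\ge1$ be an integer, and let $H$ be a graph in which, for every $m$, every pairing with $m$ pairs has at most $Dm$ interactions. Then one of $H$ and $\overline H$ satisfies $e(X)=O(D|X|)$ for all node sets $X$.
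\end{lemma}

\begin{proof}
For a set $X$ of $N\ge4$ nodes, let $q(X)$ be the fraction of unbalanced quadruples among all quadruples of distinct nodes of $X$. A uniformly random pairing in $X$ with $m=\lfloor N/2\rfloor$ pairs has $q(X)\binom m2$ interactions on average. Therefore
\begin{equation}\label{eq:q}
 q(X)\le\frac{2D}{m-1}\le\frac{10D}{N}.
\end{equation}
Put $s=10^{11}D$. Sets $X$ with fewer than $s$ nodes satisfy $e(X)\le s|X|$, so only larger sets matter. The \emph{density} of $X$ is $e(X)/\binom{|X|}2$.

\smallskip
\emph{Step 1: no set of $s$ nodes has density in $[1/100,99/100]$.}
Let $x_1,\dots,x_8$ be distinct nodes such that $x_1x_2$ and $x_3x_4$ are edges while $x_5x_6$ and $x_7x_8$ are not. We claim that they include an unbalanced quadruple. Otherwise, for any four of them, the three ways of splitting these four into two pairs yield the same number of edges of $H$. Then $\{x_1,\dots,x_4\}$ is a clique and $\{x_5,\dots,x_8\}$ is stable. It follows that, for distinct $i,j\in\{1,2,3\}$, exactly one of $x_ix_{i+4}$ and $x_jx_{j+4}$ is an edge. This cannot hold for all three choices of $\{i,j\}$.

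Now suppose that $X$ has $s$ nodes and density $p\in[1/100,99/100]$. Draw $x_1,\dots,x_8$ independently and uniformly from $X$. With probability
\[
 p^2(1-p)^2(1-1/s)^4\ge10^{-5},
\]
the pairs $x_1x_2$, $x_3x_4$ are edges of $H$ and the pairs $x_5x_6$, $x_7x_8$ are edges of $\overline H$. In that event, two of the nodes coincide or one of the $8\cdot7\cdot6\cdot5$ quadruples is unbalanced. By \eqref{eq:q}, this has probability at most $(28+16800D)/s<10^{-5}$, a contradiction.

Exchanging one node changes the density of a set of $s$ nodes by at most $2/s$. So either all these sets have density below $1/100$, or all have density above $99/100$. The graphs $H$ and $\overline H$ have the same unbalanced quadruples, and we may assume the first alternative. By averaging, all larger sets then have density below $1/100$ as well.

Fix a set $X$ of $N\ge s$ nodes. Call a node of $X$ a \emph{hub} if it has more than $N/20$ neighbors in $X$.

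\smallskip
\emph{Step 2: there are fewer than $s/2$ hubs.}
Otherwise, let $Z$ be a set of $s/2$ hubs, and let $Z'$ be a uniformly random subset of $X$ of size $s/2$. The expected number of adjacent pairs in $Z\times Z'$ exceeds $s^2/80$. So for some choice of $Z'$, the set $Z\cup Z'$ spans more than $s^2/160$ edges. Any set of $s$ nodes containing it has density above $1/80$, a contradiction.

\smallskip
\emph{Step 3: at most $20DN$ edges of $H[X]$ avoid the hubs.}
Let $e'$ be the number of these edges, and let $uu'$ be one of them. Among the $N^2$ pairs $(v,v')\in X\times X$, discard those for which $u,v,u',v'$ are not distinct or one of $uv'$, $vu'$, $vv'$ is an edge. The number of discarded pairs is at most
\[
 5N+\frac{N^2}{20}+\frac{N^2}{20}+\frac{N^2}{100}\le\frac{N^2}2.
\]
Each remaining pair gives an unbalanced quadruple $(u,v,u',v')$. Thus $e'N^2/2\le q(X)N^4\le10DN^3$.

Steps 2 and 3 together give $e(X)\le(s/2+20D)N$.
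\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $L=\log\xc(P(H))$, which also equals $\log\xc(P(\overline H))$. By Lemmas~\ref{lem:dense} and~\ref{lem:structure}, one of $H$ and $\overline H$ satisfies the hypothesis of Theorem~\ref{thm:sparse} with $d=O(L^4)$. Hence
\[
 k(H)=O(d^{11}L+d^4L^2)=O(L^{45}).\qedhere
\]
\end{proof}

\section{Conclusions}\label{sec:concl}

For the copies of any graph in $K_n$, the vertex cover numbers of the graph and of its complement determine the least size of an extended formulation up to a polynomial in the exponent, with or without symmetry. The phenomenon found by Kaibel, Pashkovich, and Theis is thus never more than quasi-polynomial for these polytopes. Among properties of graphs of bounded degree, their examples show the largest possible gap. No such statement holds for vertex-transitive polytopes under arbitrary groups: the parity polytope has a formulation of linear size, but formulations respecting all its symmetries have exponential size~\cite{FSP}.

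We have not determined the correct exponent in \eqref{eq:main}, and we have not tried to optimize the value $1/45$. It is natural to ask whether $\xc(P(H))\ge2^{\Omega(k(H))}$ holds for all graphs, as it does for those of bounded degree. This would extend the bound $r^{O(\log n)}$ of Corollary~\ref{cor:bounded} to all polytopes $P(H)$. It also remains open whether Theorem~\ref{thm:main} holds for semidefinite formulations. Lemma~\ref{lem:dense} is the step for which we have no semidefinite counterpart.

\end{document}
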